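\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ind}{\operatorname{ind}}

\title{Cosmetic surgery in the Poincar\'e homology sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two different Dehn surgeries on a non-trivial knot in the Poincar\'e homology sphere never give the same oriented manifold. Heegaard Floer homology and the Chern--Simons filtration exclude every pair of slopes except $\pm2$. For that pair, we compare the integral structure of instanton Floer homology with the power of two in Witten's formula for Donaldson invariants, which we quote from Feehan and Leness.
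\end{abstract}

\maketitle

\section{Introduction}

A three-manifold has many surgery descriptions, and the most basic question about this redundancy concerns a single knot. Let $K$ be a knot in an oriented integral homology sphere $Y$, and let $Y_r=Y_r(K)$ be the result of surgery with slope $r\in\Q\cup\{\infty\}$. We write $\cong$ for an orientation-preserving homeomorphism. Surgeries with slopes $r\ne r'$ are \emph{truly cosmetic} if $Y_r\cong Y_{r'}$. A \emph{trivial} knot, that is, one bounding an embedded disk, has many such pairs. No other knot is expected to have any.

\begin{conjecture}[Cosmetic Surgery Conjecture for homology spheres {\cite[Problem 1.81]{Kirby}}]\label{conj}
A non-trivial knot in an integral homology sphere has no truly cosmetic surgeries.
\end{conjecture}

Boyer and Lines \cite{BL} proved this for knots with $\Delta_K''(1)\neq0$. Wu \cite{Wu} showed that truly cosmetic slopes cannot have the same sign when $Y$ is an integral homology $L$-space. The known examples of such $Y$ are $S^3$, the Poincar\'e sphere $P$ with either orientation, and their connected sums.

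Most later progress has been in $S^3$. There Ni and Wu \cite{NW} showed that the slopes are opposite, Hanselman \cite{Ha} that they are $\pm2$ or $\pm1/q$, and Daemi, Lidman and Miller Eismeier \cite{DLME} that they are $\pm2$. A recent preprint \cite{OAI} settles the conjecture in $S^3$. In other $L$-spaces less is known. Gainullin \cite{Gai} excluded pairs containing the slope $\infty$ for null-homologous knots, Lee \cite{Lee} proved the oriented knot complement conjecture for elliptic manifolds, and parts of \cite{NW} are carried over to integral homology $L$-spaces in \cite{CDS}. To our knowledge, Conjecture \ref{conj} has not been proved in any homology sphere other than $S^3$.

We prove it in the only other irreducible integral homology $L$-space that is known.

\begin{theorem}\label{main}
Let $K$ be a non-trivial knot in the Poincar\'e sphere $P$, with either orientation, and let $r\neq r'$ be two slopes. Then $P_r(K)\not\cong P_{r'}(K)$.
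\end{theorem}

One input needs a comment. For the slopes $\pm2$ we use the theorem of Feehan and Leness \cite{FL} on Witten's conjecture, stated below as Theorem \ref{witten}. That theorem rests on their $SO(3)$-monopole cobordism formula, which is established in \cite{FLmem} under an analytic hypothesis on local gluing maps. As far as we know, a complete verification of the hypothesis has not appeared in print. The first proof of Property P \cite{KM} has the same dependence. A reader who does not grant Theorem \ref{witten} should regard the case $\pm2$ of Theorem \ref{main} as conditional on it. The following part does not use it.

\begin{theorem}\label{second}
If a non-trivial knot $K$ in $\pm P$ has truly cosmetic surgeries, then the slopes are $\pm2$, and $K$ is null-homotopic and has genus two.
\end{theorem}

The idea for the slopes $\pm2$ is as follows. A homeomorphism $Y_2\cong Y_{-2}$ closes up four surgery cobordisms into a cobordism $T$ from $Y_0$ to itself. Exact triangles show that $T$ acts invertibly on instanton homology modulo two. We insert $k$ copies of $T$ into a closed four-manifold with a non-zero Donaldson invariant. By invertibility, the new invariant has the same $2$-adic valuation as the old one for infinitely many $k$. By Witten's formula, it is divisible by $2^{3k/2}$, up to a fixed factor.

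The arguments also apply to $S^3$, where they give a short deduction of the known result from Theorem \ref{witten}. We have not compared this deduction with the proof in \cite{OAI}. In $P$ there is an extra difficulty: the instanton homology of the ambient manifold is non-zero, and a homeomorphism might mix it with the part that comes from the knot. We rule this out by showing that $\pi_1(P)$ survives in the relevant cobordisms. This step is not available for connected sums such as $P\#-P$, which we do not treat.

In Section 2 we restrict the slopes using Heegaard Floer homology. Section 3 collects what we need from instanton homology, and studies negative definite cobordisms from $P$ to itself. Section 4 derives the $2$-adic obstruction. The theorems are proved in Section 5.

\section{Preliminaries in Heegaard Floer homology}

In this section $Y$ is any integral homology $L$-space. Throughout the paper, Floer homology has coefficients in $\F=\Z/2$ unless others are shown.

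\subsection{The mapping cone}

We recall the surgery formula of \cite{OSrat}; see also \cite{Wu,NW}. Put $\T=\F[U,U^{-1}]/U\F[U]$. The knot $K$ determines complexes $A_s^+$ and $B^+$ with
$$H_*(B^+)=\T,\qquad H_*(A_s^+)=\T\oplus R_s,\qquad n_s:=\dim R_s=n_{-s}<\infty .$$
There are maps $v,h\colon A_s^+\to B^+$, which act on the towers by $U^{V_s}$ and $U^{V_s+s}$. The integers $V_s\ge0$ are non-increasing in $s$, and $V_{-s}=V_s+s$. By genus detection \cite{Ni}, the genus of $K$ is the least $g\geq 0$ such that $V_s=n_s=0$ for all $s\ge g$.

Let $p,q>0$ be coprime and put $t(j)=\lfloor j/q\rfloor$. For $i\in\Z/p$, the group $HF^+(Y_{\pm p/q},i)$ is the homology of the mapping cone of
$$\bigoplus_{j\equiv i\ (p)}(j,A^+_{t(j)})\longrightarrow\bigoplus_{j\equiv i\ (p)}(j,B^+),$$
where $v$ preserves $j$ and $h$ sends $j$ to $j\pm p$. The labelling of Spin$^c$ structures is affine, and conjugation acts by $i\mapsto q-1-i$.

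Let $d(i)$ be the correction term of $p/q$ surgery on the unknot in $S^3$. For $-p/q$ surgery it is $-d(i)$. The recursion of \cite[Proposition 4.8]{OSabs} gives
\begin{equation}\label{diff}
d(i+q)-d(i)=(2i+1-p)/p\qquad(0\le i<p).
\end{equation}
By \cite[Proposition 1.6]{NW}, adapted to our $Y$ in \cite{CDS},
\begin{equation}\label{dineq}
d(Y_{p/q},i)\le d(Y)+d(i),\quad\text{with equality for all $i$ if and only if $V_0=0$.}
\end{equation}

Let $e(j)$ be the sum of $|t(j')|$ over those $j'\equiv j\pmod p$ with $0\le j'<j$ or $j<j'<0$. In the next lemma, gradings in $R_s$ are measured from the bottom of the tower, and gradings in $HF_{\rm red}$ from the correction term.

\begin{lemma}\label{cone}
Suppose $V_0=0$.
\begin{enumerate}
\item $HF_{\rm red}(Y_{p/q},i)\cong\bigoplus_{j\equiv i}R_{t(j)}$, with the $j$-th summand shifted by $2e(j)$.
\item Suppose also that $\sum_i d(Y_{-p/q},i)=\sum_i\big(d(Y)-d(i)\big)$. Then $d(Y_{-p/q},i)=d(Y)-d(i)$ for every $i$, and $HF_{\rm red}(Y_{-p/q},i)\cong\bigoplus_{j\equiv i}R_{t(j)}$, with the $j$-th summand shifted by $1-2|t(j)|-2e(j)$.
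\end{enumerate}
\end{lemma}

\begin{proof}
On towers the cone agrees with that of the trivial knot. If $b_j$ is the bottom grading of $(j,B^+)$, then $b_{j\pm p}=b_j+2t(j)$. The tower of $(j,A^+)$ starts in grading $b_j+1$ for $j\ge0$, and in grading $b_{j\pm p}+1$ for $j<0$.

For $p/q$, the map on towers is onto. Its kernel is one tower, starting in grading $b_i+1$, where $0\le i<p$. This gives (1).

For $-p/q$, the map on towers is injective. Its cokernel is one tower, starting in grading $b_{i-p}=d(Y)-d(i)$. If the groups $R_{t(j)}$ mapped non-trivially to this cokernel, the correction term would be larger than $b_{i-p}$. The hypothesis excludes this for every $i$, and (2) follows.
\end{proof}

\subsection{Restrictions on the slopes}

For $S^3$ the following is due to Ni--Wu \cite{NW} and Hanselman \cite{Ha}. We include a proof for our setting, which uses their comparison of correction terms and gradings.

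\begin{proposition}\label{slopes}
Let $K\subset Y$ be non-trivial, and suppose $Y_r\cong Y_{r'}$ with $r\ne r'$. Then either $\{r,r'\}=\{\pm1/q\}$ for some $q\geq1$, or $\{r,r'\}=\{\pm2\}$ and $K$ has genus two.

Moreover $Y_0\cong M\#N$, where $N$ is a homology sphere, $M$ is irreducible with $H_1(M)=\Z$, and every non-separating closed oriented surface in $M$ has genus at least two.
\end{proposition}

\begin{proof}
Neither slope is $0$, by homology, or $\infty$, by \cite[Theorem 8.2]{Gai}. By \cite{Wu} they have opposite signs, so they are $p/q$ and $-p/q'$ with $p,q,q'>0$.

The surgery formula for the total Casson--Gordon invariant \cite{BL} gives an equality of Dedekind sums $s(q,p)=s(-q',p)$. The sum of the correction terms of $L(p,q)$ is a fixed multiple of $p\,s(q,p)$ \cite{Ra}, so the two lens spaces have the same sum. Apply \eqref{dineq} to $K$ and to its mirror image, and add over $i$. We find that $V_0=0$, and that the hypothesis of Lemma \ref{cone}(2) holds for $-p/q'$. Comparing dimensions gives $q\sum n_s=q'\sum n_s$. Since $K$ is non-trivial, $\sum n_s>0$. Hence $q=q'$ and $s(q,p)=0$.

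The homeomorphism induces an affine bijection $\psi(i)=ui+c$ of $\Z/p$. The two linking forms are opposite, so $u^2\equiv-1\pmod p$. With $\nu(i)=\sum_{j\equiv i}n_{t(j)}$ we have
$$\nu\circ\psi=\nu,\qquad d\circ\psi=-d .$$
Put $\gamma(j)=2|t(j)|-1+4e(j)$, the difference of the two shifts in Lemma \ref{cone}. Adding up the gradings of a homogeneous basis of $HF_{\rm red}$, we obtain
\begin{equation}\label{sum}
\sum_{j\bmod p\,\in\, S}n_{t(j)}\,\gamma(j)=0\qquad\text{for every $\psi$-invariant }S\subset\Z/p.
\end{equation}
Here $\gamma(j)=-1$ for $0\le j<q$, and $\gamma(j)\ge1$ otherwise. Taking $S=\Z/p$ shows that
\begin{equation}\label{dominant}
n_0\ \ge\ \sum_{s\ne0}n_s\ >\ 0 .
\end{equation}
For $s\ne0$, the zero surgery formula \cite{OSint} gives $\dim HF^+(Y_0,s)=n_s$. The last assertion of the proposition now follows from the adjunction inequality and the prime decomposition. It remains to treat $p\ge2$.

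\smallskip
\emph{The case $p=2$.} Since $d=\pm1/4$, the map $\psi$ exchanges the two labels. So $\nu(0)=\nu(1)$, which says $\sum(-1)^sn_s=0$. Together with \eqref{sum}, this forces $\gamma(j)=1$ whenever $t(j)\ne0$ and $n_{t(j)}\ne0$. Thus $n_s=0$ for $|s|\ge2$ and $n_1\neq0$, so the genus is two. Also $e(2q-1)=0$, so $q\le2$, and therefore $q=1$.

\smallskip
\emph{The case $p\ge3$.} Let $n(z)=\sum n_sz^s$. By \eqref{dominant}, $n(z)\ge0$ when $|z|=1$. For a $p$-th root of unity $\zeta\ne1$, the definition of $\nu$ and \eqref{diff} give
$$\Big|\sum_i\nu(i)\zeta^i\Big|=\frac{|1-\zeta^q|}{|1-\zeta|}\,n(\zeta^q),\qquad
\Big|\sum_id(i)\zeta^i\Big|=\frac{2}{|1-\zeta|\,|1-\zeta^q|}.$$
Both quantities are unchanged by $\zeta\mapsto\zeta^u$, and so is their ratio. Hence the Laurent polynomial $\sum m_sz^s=(2-z-z^{-1})\,n(z)$ takes equal values at $\zeta$ and $\zeta^u$. It follows that
$$\sum_sm_s\varphi(us)=\sum_sm_s\varphi(s)$$
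for every $p$-periodic function $\varphi$.

As $m_s=m_{-s}$, we may assume $1<u<p/2$. Take $\varphi(s)=s(p-s)$ for $0\le s<p$, and let $\|x\|$ be the distance from $x$ to $p\Z$. For $0<a<p/2$,
$$2\varphi(x)-\varphi(x+a)-\varphi(x-a)=2a^2-2p\max(0,a-\|x\|).$$
Summation by parts gives $\sum c_sn_s=0$, where
$$c_s=p\max(0,u-\|us\|)-p\max(0,1-\|s\|)-(u^2-1).$$
Now $c_0=(u-1)(p-u-1)$, and $c_s\ge-(u^2-1)$ for all $s$. By \eqref{dominant} we get $p\le 2u+2$. With $u^2\equiv-1$, this leaves only $p=5$, $u=2$.

In that case let $L$ be the sum of the $n_s$ with $s\equiv\pm1\pmod5$, and $L'$ the sum of the other $n_s$ with $s\ne0$. The relation $\sum c_sn_s=0$ reads
\begin{equation}\label{five}
2n_0+2L'=3L .
\end{equation}
Since $s(q,5)=0$, we have $q\equiv\pm2\pmod5$. The map $\psi$ fixes the label $i_0$ of the spin structure, given by $2i_0\equiv q-1$. Each possibility contradicts $n_0>0$:
\begin{itemize}
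\item Let $q\ge7$. For every $s\ne0$, the average of $\gamma$ over $t^{-1}(s)$ is at least $1+4(q-5)/q>2$ if $|s|=1$, and at least $3$ otherwise. So \eqref{sum} gives $n_0\ge2L$, against \eqref{five}.
\item Let $q=2$. For $j\equiv i_0$, the values $t(j)$ are exactly the integers $s\equiv\pm1$. So \eqref{sum} for $S=\{i_0\}$ gives $L=0$, against \eqref{five}.
\item Let $q=3$. For $j\equiv i_0$, the values $t(j)$ are exactly the integers $s\not\equiv\pm1$. So \eqref{sum} for the complement of $\{i_0\}$ gives $2n_0\ge3L$, and $L'=0$ by \eqref{five}. Then \eqref{sum} for $S=\{i_0\}$ gives $n_0=0$. \qedhere
\end{itemize}
\end{proof}

\section{Preliminaries in instanton Floer homology}

\subsection{Levels and exact triangles}

We describe $SO(3)$-bundles by mod $2$ cycles: curves in three-manifolds and surfaces in cobordisms. A bundle on a closed three-manifold is \emph{admissible} if its curve meets some closed oriented surface in an odd number of points. We write $I$ for Floer's $\Z/8$-graded instanton homology \cite{Do}, defined with determinant-one gauge transformations, of a homology sphere or of an admissible bundle. The zero surgery $Y_0$ always carries its non-trivial bundle. Other surgeries carry the trivial one.

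If $Q$ is a three-manifold with an admissible bundle, we put
$$I_Q(Y)=I(Y\#Q).$$
This is defined for every $Y$. A cobordism acts on $I_Q$ after it is summed with $Q\times[0,1]$ along an arc. Blowing up, with the trivial bundle on the new summand, does not change the induced map \cite{Do}.

Each generator $c$ of a Floer complex has a \emph{level} $\ell(c)=CS(c)-\operatorname{gr}(c)/8\in\mathbb R$, in which the ambiguities of the two terms cancel \cite{DLME}. Let $A$ be a connection on a cobordism $W$, with limits $c$ and $c'$ and topological energy $\En(A)$. The index formula says
\begin{equation}\label{index}
\ell(c')=\ell(c)-\En(A)+\tfrac18\ind(A)+\tfrac3{16}\big(\chi(W)+\sigma(W)\big).
\end{equation}
For admissible bundles $\ell$ is defined up to a constant, and we use \eqref{index} only for self-cobordisms. An instanton has $\En\ge0$, with equality only if it is flat. Given $\epsilon>0$, solutions of sufficiently slightly perturbed equations have $\En\ge-\epsilon$. For a non-zero homogeneous homology class $x$, let $\ell(x)$ be the minimum, over cycles representing $x$, of the largest level of a generator in the cycle.

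We use two exact triangles. The first is Floer's; see \cite{BD} and \cite[Theorem 2.1]{Sc}.

\begin{theorem}[Floer]\label{floer}
Take three fillings of a knot exterior along slopes at mutual distance one, in the usual cyclic order. Choose one of them, and add the core of its filling torus to its bundle. Then the three $2$-handle cobordisms induce an exact triangle on $I_Q$. The cobordism between the other two fillings carries the trivial bundle, and the remaining cobordisms carry the disks bounded by that core. The same holds for $I$ if the chosen filling is $Y_0$ and the other two are homology spheres.
\end{theorem}

For a knot in a homology sphere, let $C_n$ be the Floer complex of $Y_{1/n}$. The $2$-handle cobordism from $Y_{1/n}$ to $Y_{1/(n-1)}$ has intersection form $(-1)$. Let $f,f'\colon C_n\to C_{n-1}$ be its maps for the trivial and the non-trivial bundle. The second triangle is the distance-two triangle of \cite{DLME}, which we state at chain level.

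\begin{theorem}[Daemi--Lidman--Miller Eismeier]\label{dlme}
There is a homogeneous map $G\colon C_{n+1}\to C_{n-1}$, counting solutions of index $-1$ over one-parameter families of metrics on the composite cobordism, such that $\partial G+G\partial=f'f+ff'$. The map $(f,f',G)$ is a quasi-isomorphism from $C_{n+1}$ to the mapping cone of $(f',f)\colon C_n\oplus C_n\to C_{n-1}$.
\end{theorem}

Finally, if $Y_0$ is as in Proposition \ref{slopes}, then
\begin{equation}\label{nonzero}
I(Y_0)\ne0 .
\end{equation}
Indeed, over $\mathbb C$ we have $I(M)\ne0$ by \cite[Theorem 7.21]{KMsut}. An admissible bundle has non-zero $I$ if and only if it has non-zero framed homology $I^\#$. The latter satisfies a K\"unneth formula, and $\chi(I^\#(N))=1$ \cite{Sc}. So \eqref{nonzero} holds over $\mathbb C$, and hence over $\F$.

\subsection{Negative definite cobordisms from $P$ to itself}

The group $\pi_1(P)$ has two irreducible $SU(2)$-representations $\alpha$ and $\beta$ up to conjugacy. Both are faithful and non-degenerate. Their gradings differ by four, so the Floer complex of $P$ has zero differential. We orient $P$ so that Fr\o yshov's map $\delta\colon I(P;\Q)\to\Q$ is non-zero \cite{Fr}, say on $\alpha$.

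In this subsection, $W$ is a negative definite cobordism from $P$ to itself made of $2$-handles. Thus $H_1(W)=0$ and $\chi(W)+\sigma(W)=0$. The first lemma is a form of the rigidity used in \cite{NST}.

\begin{lemma}\label{rigid}
Each end of $W$ includes by an isomorphism on $\pi_1$. With the trivial bundle, $W$ induces the identity on $I(P)$.
\end{lemma}

\begin{proof}
Both inclusions are onto on $\pi_1$, since there are only $2$-handles. By \cite{Fr} we have $\delta\circ W_*=\delta$, so $W_*\alpha=\alpha$. Hence there are solutions of index zero from $\alpha$ to $\alpha$ for arbitrarily small perturbations. By \eqref{index} they have zero energy. In the limit we get a flat connection on $W$ which restricts to $\alpha$ at both ends. As $\alpha$ is faithful, both inclusions are injective on $\pi_1$.

It follows that $\beta$ also extends uniquely over $W$, and restricts to $\beta$ at the other end. This flat connection has index zero and $H^1(W;\operatorname{ad}\beta)=0$, so it is regular. By \eqref{index} it is the only solution of index zero from $\beta$ to $\beta$. Thus $W_*\beta=\beta$.
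\end{proof}

The second lemma uses a Morse--Bott argument of the kind employed by Daemi and Lidman \cite{DL} for null-homotopic knots.

\begin{lemma}\label{rigidQ}
Let $A$ and $B$ be the endomorphisms of $I_Q(P)$ induced by $W$ with the trivial bundle and with a non-trivial bundle, respectively. Then $A$ and $A+B$ are invertible.
\end{lemma}

\begin{proof}
Fix a holonomy perturbation on $Q$, supported away from the connected sum ball, for which all critical points are non-degenerate. Use it on the product part $Q\times[0,1]$ of the cobordism, and include it in the Chern--Simons functional and in the energy. Solutions then have non-negative energy. The energy vanishes exactly for those that are flat on $W$ and a constant critical point on $Q$.

The critical set on $P\#Q$ is Morse--Bott. Each critical point on $Q$ contributes one point and two copies of $SO(3)$. Consider the trivial bundle on $W$. By Lemma \ref{rigid}, the solutions of zero energy form a manifold. Restriction to either end is a diffeomorphism onto the critical set, and the two restrictions of a solution lie in the same component. These solutions are regular: the kernel of the linearized operator is the tangent space of this manifold, because $H^1(W;\operatorname{ad}\rho)=0$ for every $\rho$, and the index is its dimension, because $\chi(W)+\sigma(W)=0$.

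After a further small perturbation, the chain map therefore respects the Chern--Simons filtration of the periodic $\Z$-graded complex. On the homology of the associated graded complex, it is the map induced by a diffeomorphism of the critical set. The filtration is finite in each degree, so $A$ is invertible.

Now define $\ell$ on $I_Q(P)$ by letting the further perturbation tend to zero. It takes finitely many values. By \eqref{index}, the bijection $A$ does not raise $\ell$, so it preserves $\ell$. A non-trivial bundle on $W$ has no flat connection, since $H^2(\pi_1(P);\F)=0$. By compactness, the energies of its solutions have a positive lower bound. So $B$ strictly lowers $\ell$, the map $A^{-1}B$ is nilpotent, and $A+B$ is invertible.
\end{proof}

Both lemmas also hold for $S^3$, where $W$ is simply connected and $I(S^3)=0$.

\section{Preliminaries in Donaldson invariants}

\subsection{Witten's formula}

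Let $X$ be a closed oriented four-manifold with $H_1(X)=0$ and with $b^+\ge3$ odd. Put
$$\kappa(X)=c_1^2(X)-\chi_h(X)=\tfrac14\big(7\chi(X)+11\sigma(X)\big).$$
Write $D^w_X$ for the Donaldson invariant associated with $w\in H^2(X;\Z)$, and $x$ for the point class.

\begin{theorem}[Feehan--Leness \cite{FL}]\label{witten}
Suppose that $X$ has Seiberg--Witten simple type and $\kappa(X)\ge-3$. Then for $\eta\in H_2(X;\mathbb R)$,
$$D^w_X\big((1+\tfrac x2)e^{\eta}\big)=2^{2+\kappa(X)}\,e^{\eta\cdot\eta/2}\sum_{\mathfrak s}(-1)^{(w^2+c_1(\mathfrak s)\cdot w)/2}\,SW_X(\mathfrak s)\,e^{\langle c_1(\mathfrak s),\eta\rangle}.$$
\end{theorem}

For dimension reasons, at most one of $D^w_X(\eta^d)$ and $D^w_X(x\eta^d)$ is non-zero. The Seiberg--Witten invariants and the numbers $d!/(2^jj!(d-2j)!)$ are integers. So under the hypotheses of the theorem,
\begin{equation}\label{divisible}
D^w_X(\eta^d),\ D^w_X(x\eta^d)\ \in\ 2^{2+\kappa(X)}\,\Z\qquad\text{for }\eta\in H_2(X;\Z).
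\end{equation}

An embedded surface is \emph{tight} if its genus $g$ and its square satisfy $2g-2=[\,\cdot\,]^2>0$. If $X$ contains one, then $X$ has Seiberg--Witten simple type, by the adjunction inequality of \cite{OSadj}.

Our closed manifolds come from Kronheimer and Mrowka. Let $M$ be as in Proposition \ref{slopes}, and let $\Sigma\subset M$ be a connected norm-minimizing surface generating $H_2(M)$. It has genus at least two, and it is a leaf of a smooth taut foliation \cite{Ga}.

\begin{proposition}[{\cite[Proposition 15]{KM}}]\label{embed}
$M$ is a separating hypersurface in a closed symplectic four-manifold $X'$ such that:
\begin{enumerate}
\item $H_1(X')=0$, and $H^2(X')\to H^2(M)$ is onto;
\item $X'$ has the Euler number and signature of a smooth hypersurface in $\mathbb{CP}^3$ of even degree at least six, so that $b^+\geq3$ is odd and $\kappa(X')>0$;
\item $X'$ contains a tight surface disjoint from $M$;
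\item $\Sigma$ is a symplectic surface.
\end{enumerate}
\end{proposition}

Item (4) and the disjointness in (3) are read off from their construction. The symplectic form is positive on the leaves of the foliation, and the tight surface lies in a Lefschetz cap \cite[Lemma 14]{KM}.

\subsection{A $2$-adic obstruction}

\begin{proposition}\label{adic}
Let $Y_0=M\#N$ be as in Proposition \ref{slopes}, and let $Q=-Y_0$, with its non-trivial bundle. Let $T$ be a cobordism from $Y_0$ to itself with $H_1(T)=0$, $\chi(T)=4$ and $\sigma(T)=-2$, carrying a bundle that is non-trivial on both ends. Then the map induced by $T$ on $I_Q(Y_0)$ is not invertible.
\end{proposition}

\begin{proof}
\emph{A non-zero invariant.} A superscript $\circ$ denotes removal of an open ball. The spun manifold $(N^\circ\times S^1)\cup(S^2\times D^2)$ is a homology four-sphere containing $N^\circ$. Let $X$ be its connected sum with $X'$. Then $X$ has the same homology and Seiberg--Witten invariants as $X'$ \cite{KMT}, and Theorem \ref{witten} applies to it.

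The manifold $Y_0^\circ$ embeds in $X$, away from the tight surface. Let $X_-=Y_0^\circ\times[0,1]$ be a regular neighborhood, and $X_+$ the closure of its complement. Their common boundary is $Y_0\#Q$. Choose $w\in H^2(X)$ odd on $\Sigma$. It restricts to the non-trivial bundle on both summands.

The image of $H_2(X_+)$ in $H_2(X)$ is $\Sigma^\perp$. Let $K_\omega$ be the canonical class, which has Seiberg--Witten invariant $\pm1$ \cite{Ta}. A class that agrees with $K_\omega$ on $\Sigma^\perp$ has the form $K_\omega+m\,PD[\Sigma]$, and its square is $K_\omega^2+2m(2g(\Sigma)-2)$. By simple type, it is a basic class only if $m=0$. So the right side of Witten's formula does not vanish identically on $\Sigma^\perp$. We can therefore fix $\eta\in H_2(X_+;\Z)$ and a monomial $\xi$, equal to $\eta^d$ or $x\eta^d$, with
$$D^w_X(\xi)\ne0 .$$

\emph{Divisibility.} Let $\hat T$ be the sum of $T$ and $Q\times[0,1]$ along an arc. For even $k>0$, put
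$$X_k=X_-\cup\underbrace{\hat T\cup\dots\cup\hat T}_{k}\cup X_+ .$$
Since $H_1(T)=0$, the map $H^2(T)\to H^2(\partial T)$ is onto. So the bundle on $T$ has an integral lift agreeing with $w$ at both ends, and these lifts glue to a class $w_k$ on $X_k$.

Both ends of $\hat T$ induce the projection $H_1(Y_0)\oplus H_1(Q)\to H_1(Q)=H_1(\hat T)$. By Mayer--Vietoris, $H_1(X_k)$ is a quotient of $H_1(X)$, hence zero. Additivity of the Euler number and the signature gives
$$b^+(X_k)=b^+(X)+k,\qquad\kappa(X_k)=\kappa(X)+\tfrac32k .$$
The tight surface lies in $X_+$. So \eqref{divisible} applies to $X_k$, and
\begin{equation}\label{small}
D^{w_k}_{X_k}(\xi)\in2^{3k/2}\,\Z .
\end{equation}

\emph{Recurrence.} Suppose the map induced by $T$ is invertible over $\F$. Its mapping cone is a finite free complex over $\Z$ that is acyclic modulo two, hence acyclic over the localization $\Z_{(2)}$. So $T$ induces an automorphism $T_*$ of the lattice
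$$\Lambda=I_Q(Y_0;\Z_{(2)})/\text{torsion}.$$
Let $a\in\Lambda\otimes\Q$ be the relative invariant of $X_-$, and $b\colon\Lambda\otimes\Q\to\Q$ the relative invariant of $X_+$ with the insertion $\xi$. The gluing theorem for admissible bundles \cite{Do} gives
$$D^w_X(\xi)=\pm b(a),\qquad D^{w_k}_{X_k}(\xi)=\pm b(T_*^ka).$$
For every $m$, the map $T_*$ has finite order on the finite group $\Lambda/2^m\Lambda$. So there are arbitrarily large even $k$ with $T_*^k\equiv1\pmod{2^m}$. Fix $m$ large in terms of $a$ and $b$. For all these $k$, the number $b(T_*^ka)$ then has the same $2$-adic valuation as $b(a)\ne0$. This contradicts \eqref{small}.
\end{proof}

\section{Proof of the main results}

Both theorems are unaffected by reversing orientations, so we take $Y=P$, oriented as in Section 3. Suppose that a non-trivial knot $K\subset Y$ has truly cosmetic surgeries. By Proposition \ref{slopes}, the slopes are $\pm1/q$ or $\pm2$.

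\subsection{The slopes $\pm1/q$}

We adapt the level argument of \cite{DLME}, using Lemma \ref{rigid} to split off the contribution of $P$.

\begin{proof}[Proof of Theorem \ref{second}]
Suppose first that $\phi\colon Y_{-1/q}\to Y_{1/q}$ is an orientation-preserving diffeomorphism. Put $J_n=I(Y_{1/n})$, so that $J_0=I(P)$. Put $j_n=\dim J_n$ and $z=\dim I(Y_0)$. By \eqref{nonzero}, $z>0$.

The composite of the cobordisms from $Y$ to $Y_{-1/q}$ and from $Y_{1/q}$ to $Y$, glued by $\phi$, is negative definite and made of $2$-handles. Lemma \ref{rigid} gives
\begin{equation}\label{split}
f^q\,\phi_*f^q=\mathrm{id}\colon\ J_0\to J_{-q}\to J_q\to J_0 .
\end{equation}

By Theorem \ref{floer}, $|j_n-j_{n-1}|\le z$. The difference equals $z$ exactly when $f\colon J_n\to J_{n-1}$ is onto, and $-z$ exactly when it is injective. By Theorem \ref{dlme},
$$j_{n+1}-2j_n+j_{n-1}=2\dim\ker\big((f,f')\colon J_{n+1}\to J_n\oplus J_n\big)\ \ge\ 0 .$$
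Now \eqref{split} gives $j_1-j_0=z$ and $j_0-j_{-1}=-z$. By convexity, $j_n=j_0+|n|z$ for all $n$. Consequently:
\begin{enumerate}
\item[(a)] $f$ is injective on $J_n$ for $n\le0$, and maps $J_n$ onto $J_{n-1}$ for $n\geq1$;
\item[(b)] $(f,f')$ is injective on $J_n$ for $n\ge2$.
\end{enumerate}

For $n\ge1$, let $S_n=\ker(f^n\colon J_n\to J_0)$, a graded subspace of dimension $nz$. On homology $ff'=f'f$. For $y\in S_1$ this gives $ff'y=0$, so $f'y=0$ by (a). It follows that both $f$ and $f'$ map $S_n$ into $S_{n-1}$ for $n\geq 2$.

Choose perturbations that correspond under $\phi$, and are so small that all solutions counted below have energy at least $-\epsilon$, where $\epsilon<1/(32q)$. By \eqref{index}, $f$ and $f'$ raise levels by at most $\epsilon$, while $G$ lowers them by at least $1/8-\epsilon$.

Let $y$ be a non-zero homogeneous element of $S_q$ of least level. By (b), some word of length $q-1$ in $f$ and $f'$ takes $y$ to a non-zero class in $S_1$. Represent that class by a cycle $c\in C_1$ of least level. The classes of $fc$ and $f'c$ vanish. Since $C_0$ has zero differential, $fc=f'c=0$ as chains. So $Gc$ is a cycle. By Theorem \ref{dlme}, $(0,0,Gc)$ is non-zero in the homology of the mapping cone, and therefore $[Gc]\notin f(J_0)$. By (a),
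$$y_1=\phi_*f^{q-1}[Gc]\in J_q$$
does not lie in $\phi_*f^q(J_0)$. Hence
$$y_2=y_1+\phi_*f^q\,(f^qy_1)$$
is non-zero and homogeneous, and it lies in $S_q$ by \eqref{split}. We have applied at most $4q-1$ cobordism maps, one of which is $G$. So
$$\ell(y_2)\le\ell(y)-\tfrac18+(4q-1)\epsilon<\ell(y),$$
contrary to the choice of $y$.

The slopes are therefore $\pm2$, and $K$ has genus two by Proposition \ref{slopes}. Glue the trace $W_-\colon Y\to Y_{-2}$ to the reversed trace $W_+\colon Y_2\to Y$ by a diffeomorphism $Y_{-2}\cong Y_2$. The result $W$ is a negative definite cobordism made of two $2$-handles, and $K$ bounds a disk in it. By Lemma \ref{rigid}, $K$ is null-homotopic in $P$.
\end{proof}

\subsection{The slopes $\pm2$}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{second}, we may identify $Y_2$ with $Y_{-2}$. Keep the cobordism $W=W_-\cup W_+$. Let $Q=-Y_0$, and put $E=I_Q(Y)$ and $E_n=I_Q(Y_n)$, so that $E_2=E_{-2}$.

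Let $\Sigma_\pm$ be capped Seifert surfaces generating $H_2(W_\pm)$. Each has square $-2$. Let $g,g'\colon E\to E_{-2}$ be the maps of $W_-$ for the trivial bundle and for the bundle $\Sigma_-$. Define $k,k'\colon E_2\to E$ in the same way from $W_+$ and $\Sigma_+$.

The lattice $H_2(W)$ is unimodular and negative definite of rank two. The orthogonal classes $\Sigma_\pm$ are therefore $e_1\pm e_2$ in a diagonal basis. In particular they are equal and non-zero modulo two. In the notation of Lemma \ref{rigidQ}, with $B$ defined by this class,
$$\begin{pmatrix}kg&kg'\\k'g&k'g'\end{pmatrix}=\begin{pmatrix}A&B\\B&A\end{pmatrix}.$$
Over $\F$ this matrix is conjugate to a triangular one with both diagonal entries $A+B$. So it is invertible. Thus $(k,k')$ is onto, $(g,g')$ is injective, and
\begin{equation}\label{decomp}
E_2=R\oplus\im g\oplus\im g',\qquad\text{where }R=\ker k\cap\ker k'.
\end{equation}

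Theorem \ref{floer} gives the four exact triangles below. In the first and last we add the core of $Y_0$ to the bundle. In the other two we add the core $K$ of $Y$, and then remove it again using a Seifert surface.
\begin{gather*}
E\longrightarrow E_0\xrightarrow{\ a_0\ }E_1\xrightarrow{\ k_1\ }E,\qquad\qquad
E\longrightarrow E_1\xrightarrow{\ a_1\ }E_2\xrightarrow{\ k'\ }E,\\
E\xrightarrow{\ g'\ }E_{-2}\xrightarrow{\,a_{-2}\,}E_{-1}\longrightarrow E,\qquad\qquad
E\xrightarrow{\ g_1\ }E_{-1}\xrightarrow{\,a_{-1}\,}E_0\longrightarrow E.
\end{gather*}
The maps $k_1$, $a_1$, $a_{-2}$ and $g_1$ use trivial bundles. The composite $Y_1\to Y_2\to Y$ is a blow-up of the cobordism $Y_1\to Y$, and $Y\to Y_{-2}\to Y_{-1}$ is a blow-up of $Y\to Y_{-1}$. Hence
$$ka_1=k_1,\qquad a_{-2}\,g=g_1 .$$

Since $k'$ is onto, $a_1$ is injective with image $\ker k'$. Since $k(\ker k')=E$, the map $k_1$ is onto. So $a_0$ is injective with image $\ker k_1$. It follows that $a_1a_0$ is an isomorphism from $E_0$ onto $R$.

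Dually, since $g'$ is injective, $a_{-2}$ is onto with kernel $\im g'$. Then $g_1$ is injective, so $a_{-1}$ is onto with kernel $\im g_1$. It follows that $a_{-1}a_{-2}$ maps $E_{-2}$ onto $E_0$ with kernel $\im g\oplus\im g'$.

By \eqref{decomp}, the composite $a_{-1}a_{-2}a_1a_0$ is an automorphism of $E_0=I_Q(Y_0)$. It is induced by the cobordism
$$T\colon\ Y_0\longrightarrow Y_1\longrightarrow Y_2\cong Y_{-2}\longrightarrow Y_{-1}\longrightarrow Y_0 .$$
This is built from the homology sphere $Y_1$ by attaching $2$-handles on both sides, so $H_1(T)=0$. It has four handles, so $\chi(T)=4$. The four pieces have signatures $0,-1,-1,0$, so $\sigma(T)=-2$. This contradicts Proposition \ref{adic}.
\end{proof}

\end{document}
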